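\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pee}{\mathbb P}
\newcommand{\M}{\mathfrak M}
\newcommand{\Hur}{\mathfrak H}
\newcommand{\Ch}{{\rm Ch}}

\begin{document}
\title[Hurwitz spaces and the growth of curve counts]
{On Hurwitz spaces and the growth of curve counts
in projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of isolated curves of geometric genus $g$ and
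degree $d$ in an arbitrary complex projective scheme by
$A^d (Bd^2)^{2g}/(2g)!$, with explicit constants $A$ and $B$.
A similar bound holds for the degrees of the families of any dimension.
When $d$ is proportional to $g$, the bound is optimal up to an
exponential factor. As applications, we estimate the contribution of
isolated curves to Donaldson-Thomas invariants, and show that the
Gopakumar-Vafa series formed from the isolated curves has the Borel
singularities predicted by string theory near large volume.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect_intro}

The invariants of Donaldson and Thomas \cite{DT, Tho} count curves in
a $3$-fold $X$ by means of the moduli spaces $\mathfrak I_n(X, \beta)$
of ideal sheaves. Katz, Li and Qin \cite{KLQ} showed that, under
suitable hypotheses, $\mathfrak I_{2-g}(X, \beta)$ can be built from
the space $\mathfrak I_{1-g}(X, \beta)$ of genus-$g$ curves.
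Their motivation was the conjectural equivalence of the
Donaldson-Thomas, Gromov-Witten and Gopakumar-Vafa theories
\cite{MNOP}. For Calabi-Yau $3$-folds this equivalence is now
a theorem \cite{Par, IP, DIW}.

Much less is known about how many curves there are. String theory
predicts that the genus-$g$ potential grows like $(2g)!$ \cite{She}.
It also predicts that, near large volume, the first Borel singularities
of the nonconstant part of the potential come from rational curves
alone \cite{PS, GKKM, Ali}. The second prediction calls for an
estimate which is uniform in the genus $g$ and the degree $d$, and
which is much smaller than $d^{2g}$ when $g/d$ is large.
Bounds for Gromov-Witten invariants have been obtained by torus
localization \cite{Zin, Iri}, and factorial bounds in the genus hold
for theories governed by topological recursion \cite{BEG}.
For an arbitrary smooth projective variety, McLean \cite{McL} gave
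a bound in genus $0$ which is factorial in $d$. The classical bounds
for Chow varieties \cite{Cat, Kol} are superexponential in $d$ and
do not involve the genus.

Here we prove an estimate of the required strength for the actual
curves in any projective scheme. Let $\M_g(X, d)$ be the moduli space of
degree-$d$ morphisms from smooth genus-$g$ curves to $X$ which are
birational onto their images. Let $R_m(g, d)$ be the sum of the
degrees, in the Chow embedding, of its $m$-dimensional irreducible
components, counted with multiplicities. In particular,
$R_0(g, d)$ counts the integral curves of geometric genus $g$ and
degree $d$ which are isolated among such curves.

\begin{theorem}   \label{intro_thm}
Let $X \subset \Pee^N_\C$, $N \ge 2$, be a closed subscheme cut out by
forms of degree $k \ge 1$. Put $A = 2e^2(k+2)^{N(k+1)}$ and $B = k+2$.
Then, for all $g, m \ge 0$ and $d \ge 1$,
$$R_m(g, d) \le (4d)^m \, A^d \, \frac{(Bd^2)^{2g}}{(2g)!}.$$
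\end{theorem}

Thus the number of isolated curves is at most exponential in $d$ for
fixed $g$, and is at most $C^{g+d}(d^2/g)^{2g}$ for all $g \ge 1$,
where $C$ depends only on $N$ and $k$.

We deduce that the generating series of the numbers $R_m(g,d)$ converge
and grow at most like $(2g)!$, and we bound the contribution of the
isolated smooth curves to the Donaldson-Thomas invariants. We then
insert the numbers $R_0(g, d)$ into the Gopakumar-Vafa formula with
K\"ahler parameter $t$. The Borel transform of the resulting series is
meromorphic in a disc of radius $c({\rm Re}\, t)^2$, and its poles there
are exactly those predicted from the rational curves. We do not prove
the same statement for the full Gopakumar-Vafa invariants. That would
follow from Conjecture~\ref{conj_gv} below.

The proof of Theorem~\ref{intro_thm} occupies Sect.~\ref{sect_moduli}.
Its main step is Lemma~\ref{key}, which compares $R_m(g,d)$ with
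a Hurwitz number. We describe a curve in $X$ by a branched cover of
$\Pee^1$ and $O(d)$ Laurent coefficients. Measured in the Hodge norm,
the equations on these data have a growth order which is independent
of $g$ and $d$, so a B\'ezout inequality applies. The use of principal
parts and of the weighted degree of the branch morphism comes from
Ekedahl, Lando, Shapiro and Vainshtein \cite{ELSV}. The use of
Monge-Amp\`ere masses to prove B\'ezout inequalities comes from
Demailly \cite{De2}.

In Sect.~\ref{sect_com}, we construct a surface and a $3$-fold with
about $(2g)!$ isolated curves of genus $g$ and degree $O(g)$.

\section{\bf The moduli space $\M_g(X, d)$ and main results}
\label{sect_moduli}

\subsection{\bf The definition of the moduli space $\M_g(X, d)$}
\label{subsect_def}
$\,$
\smallskip

Throughout this section, $X$, $N$ and $k$ are as in
Theorem~\ref{intro_thm}.

\begin{definition} \label{def_moduli}
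We denote by $\M_g(X, d)$ the open part of the moduli stack of stable
maps consisting of the maps $f: C \to X$ such that $C$ is smooth and
connected of genus $g$, $\deg f^*\mathcal O(1) = d$, and $f$ is
birational onto its image.
\end{definition}

Such maps have no automorphisms, so $\M_g(X, d)$ is a separated
algebraic space of finite type. The Chow form $\Ch_f(\xi, \eta)$ of
$f(C)$ is a polynomial of bidegree $(d, d)$ in two linear forms
$\xi, \eta$. It is defined up to a scalar, and vanishes exactly when
$f(C)$ meets $\{\xi = \eta = 0\}$. It determines $f$ up to isomorphism
and varies algebraically in families over a smooth base
(see Chapter~I of \cite{Kol}).

For an irreducible component $Z$ of $\M_g(X, d)$, let $\deg Z$ be the
degree of the closure of $\{[\Ch_f] \mid f \in Z\}$ in the projective
space of such polynomials. Let $\ell(Z)$ be the length of
$\M_g(X, d)$ at the generic point of $Z$. We put
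\begin{equation}   \label{def_R}
R_m(g, d) = \sum_{\dim Z = m} \ell(Z) \cdot \deg Z.
\end{equation}

\subsection{\bf A relation between $\M_g(X, d)$ and the Hurwitz space}
\label{subsect_rel}
$\,$
\smallskip

Fix $g$ and $d$, and put
\begin{equation}   \label{bMn}
b = 2g+2d-2, \qquad M = (N-1)(k+1)d, \qquad n = b+M.
\end{equation}
Let $\Hur$ be the moduli space of tuples $(C, p_1, \ldots, p_d, z)$,
where $C$ is a smooth connected curve of genus $g$ and
$z: C \to \Pee^1$ has degree $d$ with simple poles at the distinct
points $p_j$. These tuples have no automorphisms. The normal sheaf of
$z$ is a torsion sheaf of length $b$, so $\Hur$ is smooth of pure
dimension $b$. The branch morphism
$$\Hur \to {\rm Sym}^b(\C) \cong \C^b$$
is quasi-finite. By Zariski's main theorem, $\Hur$ is a dense open
subset of a reduced affine scheme $\overline \Hur$ which is finite
over $\C^b$. By Riemann's existence theorem, the degree $h_{g,d}$ of
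$\overline \Hur \to \C^b$ is the number of sequences
$(\tau_1, \ldots, \tau_b)$ of transpositions in $S_d$ which generate
a transitive group and satisfy $\tau_1 \cdots \tau_b = 1$.

\begin{lemma}  \label{hurwitz}
We have $\displaystyle \frac{h_{g,d}}{b! \, d!} \le
(2e^2)^d \, \frac{d^{4g}}{(2g)!}$.
\end{lemma}
\begin{proof}
The case $d = 1$ is clear, so let $d \ge 2$. Consider any sequence of
transpositions $\tau_i$ which generates a transitive group $G$ and
whose product $\sigma$ has $c > 1$ cycles. We claim that one term can
be deleted so that the sequence still generates a transitive group and
its product has $c-1$ cycles.

Put $\tau_i^* = (\tau_1 \cdots \tau_{i-1}) \tau_i
(\tau_1 \cdots \tau_{i-1})^{-1}$. Deleting $\tau_i$ changes the product
into $\tau_i^* \sigma$. The $\tau_i^*$ also generate $G$, so some
$\tau_i^*$ exchanges letters from different cycles of $\sigma$.
Then $\tau_i^* \sigma$ has $c-1$ cycles, one of which contains both
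letters. Let $G'$ be generated by the $\tau_j$ with $j \ne i$.
Since $\tau_i^* \sigma \in G'$, every $G'$-orbit is stable under
$\tau_i^*$. As $G'$ and $\tau_i^*$ generate $G$, the group $G'$ is
transitive. This proves the claim.

Hence, from a sequence counted by $h_{g,d}$, we can delete $d-1$ terms
so that the product of the remaining terms is a $d$-cycle $\gamma$.
Fix the positions and the values of the remaining terms. Conjugating
each deleted term by the product of the remaining terms which precede
it, we get a factorization of $\gamma^{-1}$ into $d-1$ transpositions.
This factorization determines the deleted terms, and there are
$d^{d-2}$ such factorizations by D\'enes' theorem \cite{Den}. Therefore
$$h_{g,d} \le \binom{b}{d-1} \binom{d}{2}^{b-d+1} d^{d-2}
\le 2^d d^{4g+3d-4}.$$
Now use $b! \ge (2g)! \, (2d-2)!$, and $d^j/j! \le e^d$ for $j = 2d-2$
and $j = d$.
\end{proof}

We write a point $a \in \C^M$ as a collection of Laurent polynomials
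\begin{equation}   \label{tails}
a_{ij}(z) = \sum_{-k < \nu \le 1} a_{ij\nu} z^\nu,
\qquad 2 \le i \le N, \quad 1 \le j \le d,
\end{equation}
and put $|a| = \max |a_{ij\nu}|$. For a divisor
$\sum [w_i] \in {\rm Sym}^b(\C)$, put
$\rho = \max(1, |w_1|, \ldots, |w_b|)$. Then
\begin{equation}   \label{phi}
\varphi = \log \max(\rho, |a|)
\end{equation}
is a continuous plurisubharmonic exhaustion function of
${\rm Sym}^b(\C) \times \C^M$. We use the same letter for its
pull-backs, and we normalize $dd^c = \frac{\sqrt{-1}}{\pi}
\partial \bar\partial$. Ordering the $w_i$ gives a finite cover of
degree $b!$, on which $\varphi$ becomes the function $\log^+$ of the
maximum norm of $\C^n$. That function has Monge-Amp\`ere mass $1$.
The Monge-Amp\`ere measure of a locally bounded plurisubharmonic
function puts no mass on proper analytic subsets \cite{BT}. So for
every dense Zariski open subset $V \subset \Hur \times \C^M$,
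\begin{equation}   \label{volume}
\int_V (dd^c \varphi)^n = \frac{h_{g,d}}{b!}.
\end{equation}

Fix homogeneous coordinates $x_0, \ldots, x_N$ and a polynomial $P(z)$
of degree $2k$ with distinct roots. Let $U \subset \Hur$ be the dense
open subset where $z$ is unramified over the roots of $P$, and put
$V = U \times \C^M$. In what follows, the constants implied by
$O(\cdot)$ may depend on all the data fixed so far, including $g$ and
$d$, but not on the point of $V$. They do not appear in the final
estimate.

\begin{lemma}  \label{equations}
There is an algebraic vector bundle on $V$, with a smooth Hermitian
metric and an algebraic section $s$, which has the following
properties.

{\rm (i)} The zero scheme $Z(s)$ represents the tuples
$(C, p_1, \ldots, p_d, f)$ such that $f: C \to X$ is a morphism,
$f^*\{x_0 = 0\} = \sum p_j$, and
$(C, p_1, \ldots, p_d, f^*(x_1/x_0)) \in U$.

{\rm (ii)} The function $\log \|s\|$ is plurisubharmonic
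(possibly identically $-\infty$).

{\rm (iii)} $\log \|s\| \le (k+2) \varphi + O(1)$.
\end{lemma}
\begin{proof}
(i) Let $\pi: \mathcal C \to U$ be the universal curve and
$L = \mathcal O_{\mathcal C}(\sum p_j)$. Since $1/z$ is a coordinate
along each $p_j$, the bundle $\pi_*(L/L^{-k})$ is trivialized by the
monomials $z^\nu$, $-k < \nu \le 1$, at the points $p_j$.
The sheaf $L^{-k}$ has no sections on the fibers. Hence
$E = R^1\pi_* L^{-k}$ is locally free, and the sequence
\begin{equation}   \label{delta}
0 \to \pi_* L \to \pi_*(L/L^{-k}) \overset{\delta}{\to} E
\end{equation}
is exact for every family obtained by base change. Put
$a_i = (a_{i1}, \ldots, a_{id})$. The equation $\delta(a_i) = 0$ says
that there is a section $u_i$ of $L$, necessarily unique, with
$u_i = a_{ij}(z) + O(z^{-k})$ at each $p_j$. The sections $1$ and $z$
generate $L$. So the equations $\delta(a_2) = \ldots = \delta(a_N) = 0$
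parametrize the morphisms $f = (1 : z : u_2 : \ldots : u_N)$ to $\Pee^N$.

Let $F$ be one of the forms of degree $k$ defining $X$. At $p_j$ we have
$$F(1, z, u_2, \ldots, u_N)
= F(1, z, a_{2j}(z), \ldots, a_{Nj}(z)) + O(z^{-1}).$$
Since $L^{-1}$ has no sections, also in families, $F$ vanishes along $f$
if and only if the coefficient of $z^\nu$ in
$F(1, z, a_{2j}(z), \ldots, a_{Nj}(z))$ is zero for all $j$ and
all $\nu \ge 0$. As $F$ varies, these coefficients form a finite list
$G_1, \ldots, G_r$ of polynomials in $a$ of degree at most $k$.
Thus (i) holds for the section
$$s = \big(\delta(a_2), \ldots, \delta(a_N), G_1(a), \ldots, G_r(a)\big)
\quad \text{of} \quad E^{\oplus (N-1)} \oplus \mathcal O^{\oplus r}.$$

(ii) Let $\mathcal C' \to \mathcal C$ be the pull-back by $z$ of the
smooth double cover $w^2 = P(z)$ of $\Pee^1$. By the definition of $U$,
the family $\pi': \mathcal C' \to U$ is smooth. Multiplication by $w$
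identifies $L^{-k}$ with the anti-invariant part of
$\mathcal O_{\mathcal C'}$, so $E$ is a direct summand of
$R^1\pi'_* \mathcal O_{\mathcal C'}$. We give the latter bundle the
$L^2$-metric of harmonic $(0,1)$-forms. It is then dual to the Hodge
bundle of $\pi'$, which has semipositive curvature by Griffiths'
theorem \cite{Gri}. Hence $E$ has seminegative curvature in the sense
of Griffiths. So does $E^{\oplus (N-1)} \oplus \mathcal O^{\oplus r}$,
with the flat metric on the trivial factors. In such a bundle, the
logarithm of the norm of a holomorphic section is plurisubharmonic.

(iii) The subset $\{|z| > \rho\}$ of $C$ is a disjoint union of $d$
discs, one around each $p_j$. We regard $a_i$ as the function equal to
$a_{ij}(z)$ on the $j$-th disc. Fix a smooth function $\chi_0$ on $\C$
which is $0$ for $|z| \le 2$ and $1$ for $|z| \ge 3$, and put
$\chi = \chi_0(z/\rho)$. Up to sign, the class
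$\delta(a_i) \in H^1(C', \mathcal O_{C'})$ is represented by the
$(0,1)$-form $w \, a_i \, \bar\partial \chi$. On its support,
$|w| = O(\rho^k)$ and $|a_i| = O(|a| \rho)$. The $L^2$-norm of
$\bar\partial \chi$ does not depend on the point of $U$, because the
$L^2$-norm of $1$-forms is conformally invariant. The harmonic
representative has the least norm in its class, so
$\|\delta(a_i)\| = O(|a| \rho^{k+1})$. Since
$G_j(a) = O(e^{k\varphi})$, (iii) follows.
\end{proof}

Let $W \subset Z(s)$ be the open subscheme where $f$ is birational
onto its image. For a point of $W$, the curve $f(C)$ misses
$\{x_0 = x_1 = 0\}$. So we can normalize its Chow form by
$\Ch_f(x_0, x_1) = 1$. Let $\|\Ch_f\|$ be the Euclidean norm of the
vector of its coefficients.

\begin{lemma}  \label{chow}
On $W$, we have $\log \|\Ch_f\| \le 4d \, \varphi + O(1)$.
\end{lemma}
\begin{proof}
Let $u = u_i$, and write $u = \sum_{\nu \le 1} c_{j\nu} z^\nu$ on the
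$j$-th disc. Then $|c_{j0}|, |c_{j1}| \le |a|$. For $\rho' > \rho$,
Stokes' theorem gives
$$0 \le \int_{\{|z| \le \rho'\}} \frac{\sqrt{-1}}{2} \, du \wedge d\bar u
= \pi \sum_{j, \nu} \nu \, |c_{j\nu}|^2 (\rho')^{2\nu}.$$
Hence $|c_{j\nu}| \le \sqrt d \, |a| \, \rho^{1-\nu}$ for $\nu < 0$.
It follows that $|u| = O(|a| |z|)$ where $|z| \ge 2\rho$.
By the maximum principle, $|u| = O(|a| \rho)$ where $|z| \le 2\rho$.
So there is a number $S \ge 1$ with $S = O(e^{2\varphi})$ such that
$|u_i| \le S \max(1, |z|)$ on $C$ for all $i$.

Consequently, the image of $f' = (1 : z : u_2/S : \ldots : u_N/S)$ lies
in the closed set
$$\{x \in \Pee^N \mid |x_i| \le \max(|x_0|, |x_1|) \text{ for all } i\},$$
which is disjoint from $\{x_0 = x_1 = 0\}$. The effective $1$-cycles of
degree $d$ supported in this set form a compact subset of the Chow
variety. Hence their normalized Chow forms are bounded, and
$\|\Ch_{f'}\| = O(1)$. Finally, $\|\Ch_f\| \le S^{2d} \|\Ch_{f'}\|$
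because the Chow form has total degree $2d$.
\end{proof}

The next lemma is a standard comparison of Monge-Amp\`ere masses.
We include the proof since the function $u$ is only defined on an
open set.

\begin{lemma}  \label{compare}
Let $Y \subset V$ be a smooth locally closed algebraic subset of pure
dimension $q$. Let $u$ be a smooth plurisubharmonic function on $Y$
with $u \le K\varphi + O(1)$, where $K > 0$. Then, for $0 \le p \le q$,
$$\int_Y (dd^c u)^p \wedge (dd^c \varphi)^{q-p}
\le K^p \int_Y (dd^c \varphi)^q.$$
\end{lemma}
\begin{proof}
Let $\widetilde Y$ be a resolution of the closure of $Y$ in
$\overline \Hur \times \C^M$ which is an isomorphism over $Y$.
Then $\varphi$ is an exhaustion function of $\widetilde Y$.
The function $u$ is locally bounded above near $\widetilde Y - Y$, so it
extends to a plurisubharmonic function on $\widetilde Y$ which satisfies
the same inequality. Fix $K' > K$ and a compact set $Y_0 \subset Y$.
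For $c$ large, the locally bounded plurisubharmonic function
$v = \max(u, K'\varphi - c)$ equals $u$ near $Y_0$, and equals
$K'\varphi - c$ outside a compact subset of $\widetilde Y$.
By Stokes' theorem,
$$\int_{Y_0} (dd^c u)^p \wedge (dd^c \varphi)^{q-p}
\le \int_{\widetilde Y} (dd^c v)^p \wedge (dd^c \varphi)^{q-p}
= (K')^p \int_{\widetilde Y} (dd^c \varphi)^q.$$
The last measure puts no mass on $\widetilde Y - Y$. Now let $Y_0$
exhaust $Y$ and let $K' \to K$.
\end{proof}

\begin{lemma}  \label{key}
For every $m \ge 0$, we have
\begin{equation}   \label{key.0}
R_m(g, d) \le (4d)^m (k+2)^{n-m} \, \frac{h_{g,d}}{b! \, d!}.
\end{equation}
\end{lemma}
\begin{proof}
Pick a point $f$ on each irreducible component of $\M_g(X, d)$.
Choose the coordinates so that, for each of these finitely many $f$,
the divisor $f^*\{x_0 = 0\}$ is reduced and $x_1$ does not vanish on it.
Then choose $P$ so that its roots are not branch points of any of the
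maps $f^*(x_1/x_0)$. By Lemma~\ref{equations}~(i), $W$ is a finite
\'etale cover of degree $d!$ of a dense open subset of $\M_g(X, d)$.

We may assume that $W$ has components of dimension $m$. Put $p = n-m$.
There is a Zariski open subset $\Omega \subset V$ such that the zero set
of $s$ in $\Omega$ is a disjoint union of smooth varieties
$Y_1, \ldots, Y_e$ which are dense in the $m$-dimensional components of
$W$. Let $\ell_i$ be the length of $W$ at the generic point of $Y_i$.
The form $dd^c \log \|\Ch_f\|$ on $Y_i$ is the pull-back of the
Fubini-Study form. So Lemmas~\ref{chow} and \ref{compare} give
\begin{equation}   \label{key.1}
d! \, R_m(g, d)
= \sum_i \ell_i \int_{Y_i} (dd^c \log \|\Ch_f\|)^m
\le (4d)^m \sum_i \ell_i \int_{Y_i} (dd^c \varphi)^m.
\end{equation}
If $p = 0$, then all $\ell_i = 1$ and we are done by (\ref{volume}).
Assume $p > 0$.

On $\Omega$, the function $\log \|s\|$ is locally bounded outside an
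analytic set of codimension $p$. Therefore the closed positive current
$T = (dd^c \log \|s\|)^p$ and the measure $T \wedge (dd^c \varphi)^m$
are defined on $\Omega$, and they are continuous under decreasing
plurisubharmonic approximations of $\log \|s\|$
(\cite{De1}, Chapter~III, \S 4). We claim that
\begin{equation}   \label{key.2}
T \ge \sum_i \ell_i \, [Y_i].
\end{equation}
Indeed, near a general point of $Y_i$, let $\Phi = (\Phi_1, \ldots,
\Phi_p)$ consist of $p$ general linear combinations of the components of
$s$. They generate a reduction of the ideal of $Z(s)$, so
$\log |\Phi| - \log \|s\|$ is bounded there. By the comparison theorem
for Lelong numbers (\cite{De1}, Chapter~III, \S 7), the currents $T$ and
$(dd^c \log |\Phi|)^p$ have the same Lelong numbers. By King's formula
(\cite{De1}, Chapter~III, \S 8), the second current is the fundamental
cycle of the complete intersection $\{\Phi = 0\}$. This scheme contains
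$Z(s)$, so its multiplicity along $Y_i$ is at least $\ell_i$.
Thus the generic Lelong number of $T$ along $Y_i$ is at least $\ell_i$,
and (\ref{key.2}) follows from Siu's decomposition (loc.\ cit.).

By Lemma~\ref{equations}~(ii) and (iii), the functions
$u_\epsilon = \frac12 \log(\|s\|^2 + \epsilon^2)$ are smooth and
plurisubharmonic on $V$, and $u_\epsilon \le (k+2)\varphi + O(1)$.
They decrease to $\log \|s\|$ as $\epsilon \to 0$.
Using (\ref{key.2}), Lemma~\ref{compare} and (\ref{volume}), we obtain
\begin{align*}
\sum_i \ell_i \int_{Y_i} (dd^c \varphi)^m
&\le \int_\Omega T \wedge (dd^c \varphi)^m \\
&\le \liminf_{\epsilon \to 0} \int_V (dd^c u_\epsilon)^p \wedge
  (dd^c \varphi)^m
\le (k+2)^p \, \frac{h_{g,d}}{b!}.
\end{align*}
Together with (\ref{key.1}), this proves (\ref{key.0}).
\end{proof}

\subsection{\bf Applications}
\label{subsect_app}
$\,$
\smallskip

\begin{theorem}   \label{thm}
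Let $A = 2e^2(k+2)^{N(k+1)}$ and $B = k+2$. Then,
$$R_m(g, d) \le (4d)^m \, A^d \, \frac{(Bd^2)^{2g}}{(2g)!}.$$
\end{theorem}
\begin{proof}
By (\ref{bMn}), $n \le 2g + N(k+1)d$. Now combine Lemma~\ref{key} with
Lemma~\ref{hurwitz}.
\end{proof}

Meeting a linear subspace of codimension $2$ is a linear condition on
Chow forms. So $R_m(g,d)$ bounds the number of curves in the
$m$-dimensional components of $\M_g(X,d)$ which meet $m$ general such
subspaces. The series in the next corollary is therefore an enumerative
counterpart of the genus-$g$ Gromov-Witten potential.

\begin{corollary}   \label{cor_potential}
Let $x, q \in \C$ satisfy $A e^{4|x|} |q| \le e^{-T}$ with $T \ge 2$.
Then, for every $g \ge 0$,
$$\sum_{d \ge 1} \sum_{m \ge 0} R_m(g, d) \, \frac{|x|^m}{m!} \, |q|^d
\le (2g)! \left( \frac{16B}{T^2} \right)^{2g}.$$
\end{corollary}
\begin{proof}
By Theorem~\ref{thm}, the sum is at most
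$\frac{B^{2g}}{(2g)!} \sum_d d^{4g} e^{-dT}$. We have
$d^{4g} e^{-dT/2} \le (4g)! \, (2/T)^{4g}$ and
$\sum_d e^{-dT/2} \le 1$. Finally, $(4g)! \le 2^{4g} ((2g)!)^2$.
\end{proof}

\begin{corollary}   \label{cor_dt}
Let $X$ be a smooth $3$-fold with $K_X = 0$. Consider the isolated
points of the moduli spaces $\mathfrak I_{1-g}(X, \beta)$, for all
$\beta$ of degree $d$, which correspond to smooth connected curves.
Their total contribution to the Donaldson-Thomas invariants lies between
$0$ and $A^d (Bd^2)^{2g}/(2g)!$.
\end{corollary}
\begin{proof}
Near a smooth connected curve, $\mathfrak I_{1-g}(X, \beta)$ is
isomorphic to $\M_g(X, d)$. At an isolated point the moduli space has
the expected dimension $0$. So the virtual class there is the
fundamental class, whose degree is the length. Apply Theorem~\ref{thm}
with $m = 0$.
\end{proof}

We turn to the Gopakumar-Vafa series. It is convenient to isolate the
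properties which are used.

\begin{assumption} \label{assumption}
The numbers $n_{g,d}$, for $g \ge 0$ and $d \ge 1$, vanish when
$g > d^2$, and there are constants $A, B \ge 1$ with
$|n_{g,d}| \le A^d (Bd^2)^{2g}/(2g)!$.
\end{assumption}

An integral curve of degree $d$ has geometric genus at most
$\binom{d-1}{2}$. So, by Theorem~\ref{thm}, the assumption holds for
$n_{g,d} = R_0(g,d)$, and also for the contributions in
Corollary~\ref{cor_dt}. Define series $F_g(t)$ by the Gopakumar-Vafa
formula
\begin{equation}   \label{gv}
\sum_{g \ge 0} F_g(t) \lambda^{2g-2}
= \sum_{g \ge 0} \sum_{d, j \ge 1} \frac{n_{g,d}}{j}
\left( 2 \sin \frac{j\lambda}{2} \right)^{2g-2} e^{-jdt},
\end{equation}
and define the Borel transform by
$$\mathcal B(\zeta) = \sum_{g \ge 2} \frac{F_g(t)}{(2g-3)!} \,
\zeta^{2g-2}.$$
For $d \ge 1$ and $r \in \Z$, put
$\omega_{d,r} = 2\pi(dt + 2\pi\sqrt{-1}\, r)$. Up to normalization, these
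are the central charges of the $1$-dimensional sheaves of degree $d$. Let
$$\Theta(x) = \sum_{g \ge 2} (2g-1) x^{2g-2}
= \frac{x^2(3-x^2)}{(1-x^2)^2}.$$

\begin{corollary}   \label{cor_borel}
Let $n_{g,d} = R_0(g,d)$, or more generally let $n_{g,d}$ satisfy
Assumption~\ref{assumption}. Put $c = 1/(16(B+1))$, and let
$T = {\rm Re}\, t$ be sufficiently large. Then all the series $F_g(t)$
converge, $\mathcal B(\zeta)$ converges near $0$, and
$\mathcal B(\zeta)$ extends meromorphically to the disc $|\zeta| < cT^2$.
In this disc,
$$\mathcal B(\zeta) - \sum_{l |\omega_{d,r}| < cT^2}
\frac{n_{0,d}}{2\pi^2 l^2} \,
\Theta\left( \frac{\zeta}{l \, \omega_{d,r}} \right)$$
is holomorphic, where the finite sum is over $d, l \ge 1$ and $r \in \Z$.
\end{corollary}
\begin{proof}
We first treat the terms of (\ref{gv}) with $g \ge 1$.
Since $|2\sin(\lambda/2)| \le |\lambda| e^{|\lambda|/2}$,
Assumption~\ref{assumption} gives
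$$\sum_{g \ge 1} |n_{g,d}| \, |2\sin(\lambda/2)|^{2g-2}
\le A^d B^2 d^4 e^{(B+1) d^2 |\lambda|}
\qquad (\lambda \in \C).$$
So the coefficient of $e^{-Dt}$ in these terms is an entire function of
$\lambda$ bounded by $A_1^D e^{(B+1) D^2 |\lambda|}$, for a constant
$A_1 \ge A$. By Cauchy's inequality, its coefficient of $\lambda^\nu$,
$\nu \ge 1$, is at most $A_1^D (e(B+1)D^2/\nu)^\nu$ in absolute value.
Assume that $A_1 e^{-T/2} \le 1/2$. Since
$D^{2\nu} e^{-DT/2} \le (4\nu/(eT))^{2\nu}$, we get
$$\sum_{D \ge 1} A_1^D \left( \frac{e(B+1)D^2}{\nu} \right)^\nu e^{-DT}
\le \left( \frac{16(B+1)\nu}{eT^2} \right)^\nu
\le \frac{\nu!}{(cT^2)^\nu}.$$
Thus these terms contribute convergent series to each $F_g(t)$, and
contribute to $\mathcal B(\zeta)$ a function which is holomorphic for
$|\zeta| < cT^2$.

For the remaining terms, we follow the computation for the resolved
conifold \cite{PS, ASTT}. Their contributions to $F_0$ and $F_1$
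converge since $|n_{0,d}| \le A^d$. Let $g \ge 2$. From
$(2\sin(\lambda/2))^{-2} = \sum_{l \in \Z} (\lambda - 2\pi l)^{-2}$,
the contribution of $n_{0,d}$ to $F_g(t)$ is
\begin{equation}   \label{genus0}
n_{0,d} \cdot 2(2g-1) \sum_{l \ge 1} (2\pi l)^{-2g} \cdot
\sum_{j \ge 1} j^{2g-3} e^{-jdt}.
\end{equation}
The last sum equals
$(2g-3)! \sum_{r \in \Z} (dt + 2\pi\sqrt{-1}\, r)^{2-2g}$. Hence
$n_{0,d}$ contributes
$$\sum_{l \ge 1} \sum_{r \in \Z} \frac{n_{0,d}}{2\pi^2 l^2} \,
\Theta\left( \frac{\zeta}{l \, \omega_{d,r}} \right)$$
to $\mathcal B(\zeta)$. This sum is meromorphic on $\C$ since
$\Theta(x) = O(x^2)$ near $0$. We use this formula for the finitely
many $d \le cT$. For $d > cT$, we use instead
$$\sum_{j \ge 1} j^{2g-3} e^{-jdT}
\le (2g-3)! \left( \frac{2}{dT} \right)^{2g-3} \cdot 2e^{-dT/2}.$$
Since $\sum_d |n_{0,d}| e^{-dT/2} \le 1$, we see from (\ref{genus0})
that the terms with $d > cT$ together contribute a function which is
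holomorphic for $|\zeta| < \pi cT^2$.
\end{proof}

The next statement would extend Corollary~\ref{cor_borel} to the full
nonconstant part of the Gromov-Witten potential, as predicted in
\cite{GKKM}.

\begin{conjecture}   \label{conj_gv}
Let $X \subset \Pee^N$ be a smooth $3$-fold with $K_X = 0$. Then the
sums $n_{g,d}$ of its Gopakumar-Vafa invariants over the classes of
degree $d$ satisfy Assumption~\ref{assumption}.
\end{conjecture}

\section{\bf The moduli space $\M_g(X, d)$ for $d = O(g)$}
\label{sect_com}

When $d \le Kg$ for a constant $K$, Theorem~\ref{thm} gives
$R_0(g, d) \le C^g (2g)!$ for some constant $C$. We now show that the
factor $(2g)!$ cannot be lowered.

Let $\Gamma$ be a smooth curve of genus $2$, and let
$c_1, \ldots, c_4 \in \Gamma$ be distinct points. Let $S$ be the blow-up
of $\Gamma \times \Pee^1$ at
$$(c_1, \infty), \quad (c_2, \infty), \quad (c_3, 0), \quad (c_4, 1).$$
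Let $E_1, \ldots, E_4$ be the exceptional curves, and let $\Sigma$ be the
strict transform of $\Gamma \times \{\infty\}$. Fix a projective
embedding of $S$.

\begin{lemma} \label{lift}
There is a constant $K$ with the following property. Every connected
\'etale cover $\mu: D \to \Gamma$ of prime degree $p \ge 5$ lifts to
a morphism $f: D \to S$ which is an isolated point of $\M_g(S, d)$,
where $g = p+1$ and $d \le Kg$.
\end{lemma}
\begin{proof}
The curve $D$ has genus $g = p+1$. Choose $p-1$ points in each of
$\mu^{-1}(c_1)$ and $\mu^{-1}(c_2)$. Since $2p-2 \ge g+1$, the
Riemann-Roch theorem gives a subset $\Delta$ of these points with
$|\Delta| \le g+1$ and $h^0(\mathcal O_D(\Delta)) \ge 2$. Take $\Delta$
minimal. Then $h^0(\mathcal O_D(\Delta)) = 2$, and a nonconstant
$y \in H^0(\mathcal O_D(\Delta))$ has polar divisor exactly $\Delta$.

Since $\Delta$ contains no fiber of $\mu$, the function $y$ is not pulled
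back from $\Gamma$. As $p$ is prime, $(\mu, y)$ is birational onto its
image. Since $\deg y \le p+2 < 2p$, the function $y$ is not constant on
$\mu^{-1}(\{c_3, c_4\})$. So, after an affine change of $y$, there are
points $q_3 \in \mu^{-1}(c_3)$ and $q_4 \in \mu^{-1}(c_4)$ with
$y(q_3) = 0$ and $y(q_4) = 1$.

Let $f: D \to S$ be the lift of $(\mu, y)$. The hyperplane class of $S$
is a pull-back from $\Gamma \times \Pee^1$ minus a positive combination
of the $E_i$. Hence the degree of $f$ is bounded by a constant times
$\deg \mu + \deg y \le 2g$. The poles of $y$ are simple and lie over
$c_1$ and $c_2$, so $f(D) \cap \Sigma = \emptyset$.

Consider a deformation $f_\tau: D_\tau \to S$ of $f$ over a small disc.
By the Riemann-Hurwitz formula, the maps $D_\tau \to \Gamma$ are
\'etale. So we can identify $D_\tau$ with $D$ over $\Gamma$, and
$f_\tau$ is the lift of some $(\mu, y_\tau)$. Since $f_\tau(D)$ misses
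$\Sigma$, the poles of $y_\tau$ lie in the finite set
$\mu^{-1}(\{c_1, c_2\})$. By continuity, its polar divisor is $\Delta$.
Since $f(q_3) \in E_3$ and $f(D) \not\subset E_3$, some point near $q_3$
is mapped to $E_3$ by $f_\tau$. That point lies over $c_3$, so it is
$q_3$. Hence $y_\tau(q_3) = 0$, and similarly $y_\tau(q_4) = 1$.
As $h^0(\mathcal O_D(\Delta)) = 2$, we conclude that $y_\tau = y$.
\end{proof}

\begin{proposition} \label{sharp}
There exist a smooth projective surface and a smooth projective $3$-fold,
and a constant $K$, for which the following holds. If $g-1$ is
a sufficiently large prime, then for some $d \le Kg$,
$$R_0(g, d) \ge 5^{-g} (2g)!.$$
\end{proposition}
\begin{proof}
By \cite{MP}, the number of subgroups of index $p$ in $\pi_1(\Gamma)$ is
asymptotic to $2p (p!)^2$. Each of them has at most $p$ conjugates.
So for large $p = g-1$, there are at least $(p!)^2$ isomorphism classes
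of connected \'etale covers of degree $p$. Distinct classes give distinct
maps in Lemma~\ref{lift}. Hence, for the surface $S$,
$$\sum_{d \le Kg} R_0(g, d) \ge ((g-1)!)^2 \ge \frac{(2g)!}{g^2 4^g},$$
which gives the assertion for $S$.

The $3$-fold $\Pee(\mathcal O_S \oplus \mathcal O_S(1))$ contains $S$ as
a section with normal bundle $\mathcal O_S(-1)$. A curve in this section
has negative intersection number with it, so all its integral
deformations stay in the section. Thus the same maps are isolated in the
$3$-fold, and their degrees are still $O(g)$.
\end{proof}

\begin{remark} \label{final_rmk}

\

\smallskip\noindent
(i) The factor $d^m$ in Theorem~\ref{thm} is also needed. For
$X = \Pee^2$, $g = 0$ and $m = 3d-1$, the number $R_m(0, d)$ is the number
of rational plane curves through $3d-1$ general points. It is at least
$\epsilon^d (3d-1)!$ for some $\epsilon > 0$ (see \cite{DI}).
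We do not know whether Theorem~\ref{thm} is optimal when $g/d$ is large.

\smallskip\noindent
(ii) Our argument does not prove Conjecture~\ref{conj_gv}. For a family
of positive dimension, Lemma~\ref{key} controls the degree, whereas the
virtual contribution also involves Chern classes of the obstruction
theory on a compactification. In addition, the Gopakumar-Vafa invariants
involve cancellations among multiple covers and contracted components,
which our estimate does not address.
\end{remark}

\end{document}
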